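\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\F}{\mathcal F}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{The Kuramoto model on the Sierpinski gasket:\\ Classification of stable equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the stable equilibria of the Kuramoto model (KM) on the graphs $\Gamma_n$
approximating the Sierpinski gasket (SG). Medvedev and Mizuhara showed that every harmonic
map from SG to the circle with free boundary is a limit of stable equilibria. We prove that,
for every $n$, each homotopy class contains at most one stable equilibrium up to rotation.
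No assumption on the energy or on the phase differences is needed. For classes of bounded
order we find the sharp threshold at which this equilibrium appears, and we show that it
converges to the harmonic map at the exact rate $(33/125)^n$. The logarithm of the number
of stable equilibria is of order $3^n$.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.} 34C15, 28A80, 34D20, 58E20.}

\section{Introduction}

In this paper, we ask to what extent topology determines the stable states of coupled phase
oscillators on a self-similar network. On a ring the answer is classical: there is one stable
twisted state for each winding number below a quarter of the length \cite{WSG}. Our aim is a
comparable description for SG, where the model was first considered by physicists \cite{VKB}
and has recently been analyzed by Medvedev and Mizuhara \cite{MM1,MM2}.

Let $T$ be an equilateral triangle with vertex set $V_0=\{v_1,v_2,v_3\}$, let
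$F_i(x)=(x+v_i)/2$, and let $K=\bigcup_iF_i(K)$ be the gasket. For a word $w$ in the letters
$1,2,3$, put $F_w=F_{w_1}\circ\dots\circ F_{w_{|w|}}$ and $T_w=F_w(T)$, and call $F_w(K)$ a
$|w|$-cell. The graph $\Gamma_n=(V_n,E_n)$ is the union of the triangles $\partial T_w$,
$|w|=n$. The KM for $u:V_n\to\T=\R/\mathbb Z$ is
\[
\dot u(v)=\Big(\frac53\Big)^n\sum_{v'\sim v}\sin 2\pi\big(u(v')-u(v)\big),\qquad v\in V_n .
\]
We write $\theta=2\pi u$. For an oriented edge $e=(v,v')$ and a real function $f$, we put
$f_e=f(v)-f(v')$. Similarly, $\theta_e$ is the representative of $\theta(v)-\theta(v')$ in
$[-\pi,\pi]$. We call an equilibrium \emph{stable} if
\[
Q_\theta(\psi)=\sum_{e\in E_n}\cos\theta_e\,\psi_e^2\ge0\qquad\text{for all }\psi:V_n\to\R .
\]
This includes all Lyapunov stable equilibria. The equilibria that we construct have
$\max|\theta_e|<\pi/2$, so they are exponentially stable modulo rotation. Hence our results
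hold for each of the usual notions of stability.

The \emph{degree} of a continuous map $K\to\T$ is the family $\omega=(\omega_w)$ of its winding
numbers along the loops $\partial T_w$. It has finitely many nonzero entries and determines the
homotopy class \cite{MM1}. We say that $\omega$ has \emph{order at most} $\ell\ge1$ if
$\omega_w=0$ for $|w|\ge\ell$. Suppose that $|\theta_e|<\pi$ on every edge and that the $\theta_e$
sum to zero around every triangle of $\Gamma_n$. Then $u$ lifts to $\R$ on the corners of each
$n$-cell, and harmonic extension gives a continuous map $\tilde u:K\to\T$. The degree of $u$ is
defined as that of $\tilde u$.

Every degree $\omega$ is realized by a unique harmonic map $u^*:K\to\T$ with $u^*(v_1)=0$ and
zero normal derivatives on $V_0$ \cite{S02,MM2}. The main theorem of \cite{MM2} states that, for
fixed $\omega$ and large $n$, the KM has a stable equilibrium of degree $\omega$, and that these
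equilibria converge uniformly to $u^*$. Its proof, by $\Gamma$-convergence, does not exclude other
stable equilibria of the same degree. It gives neither the range of $n$ nor a rate. We address
these three questions, starting with our main result.

\begin{theorem}\label{t1}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] Every stable equilibrium on $\Gamma_n$ satisfies $\max_e|\theta_e|<\pi/2+0.3$, and its
phase differences sum to zero around every triangle. In particular, it has a degree.
\item[(ii)] Two stable equilibria on $\Gamma_n$ with the same degree differ by a constant.
\end{enumerate}
\end{theorem}

\begin{remark}
Uniqueness for a given winding vector is known among equilibria with all $|\theta_e|<\pi/2$, where
the energy is convex. See \cite{DCJ2,MTW} for planar graphs and \cite{JHSB} for general ones.
Stable equilibria on planar graphs can violate this bound \cite{DCJ2}. It is removed in
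\cite{DCJ2} when no two vertices of degree at least three are adjacent, a condition that fails on
$\Gamma_n$. Theorem~\ref{t1} needs no such bound, and the degree may depend on $n$ in any way.
\end{remark}

If $\omega$ has order at most $\ell$, then $u^*$ lifts to a harmonic function on each $\ell$-cell.
Let $\Lambda(\omega)$ be the largest modulus of the normal derivatives of these functions at the
corners of their cells.

\begin{theorem}\label{t2}
For every $\ell\ge1$ and $\varepsilon\in(0,1)$ there is $n_0$ such that the following holds for all
$n\ge n_0$ and all $\omega$ of order at most $\ell$. Put $\tau=\pi(3/5)^n\Lambda(\omega)$.
\begin{enumerate}
\item[(i)] If $\tau\le1-\varepsilon$, there is exactly one stable equilibrium of degree $\omega$ on
$\Gamma_n$, up to rotation. It satisfies $\max|\theta_e|<\pi/2$.
\item[(ii)] If $\tau\ge1+\varepsilon$, there is none.
\end{enumerate}
\end{theorem}

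For example, $\Lambda(q,0,0,\dots)=5|q|/6$. So the $q$-twisted state around the central hole exists
up to $|q|\sim\frac{6}{5\pi}(5/3)^n$. This is the analogue for SG of the threshold on the ring.

\begin{theorem}\label{t3}
Fix $\omega\ne0$. For large $n$, let $u^n$ be the stable equilibrium of degree $\omega$ with
$u^n(v_1)=0$. There is a bounded nonconstant function $\Psi:\bigcup_nV_n\to\R$ such that, modulo $1$
and uniformly on $V_n$,
\[
u^n-u^*=\Big(\frac{33}{125}\Big)^n\Psi+O\Big(\Big(\frac{297}{3125}\Big)^n\Big).
\]
Consequently, $\max_K\operatorname{dist}(\tilde u^n,u^*)=(\sup|\Psi|+o(1))(33/125)^n$.
\end{theorem}

\begin{cor}\label{c1}
Let $N_n$ be the number of stable equilibria on $\Gamma_n$ up to rotation. There are $c,C>0$ such that
$c\,3^n\le\log N_n\le C\,3^n$ for all large $n$.
\end{cor}

We do not determine which degrees of order comparable to $n$ occur. Our estimates are specific to SG,
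and we do not treat the other fractals considered in \cite{MM2}.

Section~\ref{s2} collects facts about harmonic functions and flows. In Section~\ref{s3}, we test
stability with localized functions, in the spirit of Taylor's cut condition \cite{Tay}, and obtain
Theorem~\ref{t1}(i). Section~\ref{s4} proves uniqueness. There, convexity is replaced by a
fourth-order inequality, obtained by testing the two Hessians with opposite perturbations of the
difference of the equilibria. Sections~\ref{s5} and~\ref{s6} contain the remaining proofs.
Decimal bounds are rounded in the safe direction throughout.

\section{Harmonic functions and flows on SG}\label{s2}

A \emph{flow} is a function on oriented edges that changes sign under reversal. The product
$\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_p$ count each edge once. The divergence at $v$
is the sum over the edges leaving $v$. Divergence-free flows form the orthogonal complement of the
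gradients $df=(f_e)$. A flow on $\Gamma_n$ is a gradient if and only if its circulation vanishes
along every $\partial T_w$, $|w|\le n$, because these loops generate the boundaries of all faces.
The \emph{current} into a cell at a corner is the sum of the flow over the two edges of the cell
leaving that corner.

A flow $I$ \emph{descends} $f$ if $I_e$ always has the sign of $f_e$. In that case the edges that
cross a given level of $f$ all carry flow in the same direction. Therefore
\begin{equation}\label{cut}
\text{the sum of $|I_e|$ over these edges is at most the sum of the positive divergences.}
\end{equation}

Harmonic functions obey the $\frac15$--$\frac25$ rule: the value at the midpoint of a side of a cell
is $\frac25$ of the sum of the values at its ends, plus $\frac15$ of the value at the third corner
\cite{S06}. The quartic sum below appears in the study of energy measures (cf.~\cite{ST}).

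\begin{lemma}\label{harm}
Let $h$ be harmonic on $K$. Let $J_1,J_2,J_3$ be the currents of $dh$ into $\Gamma_r$ at $V_0$, and put
$J=\max|J_i|$.
\begin{enumerate}
\item[(a)] $\sum_{E_r}h_e^2=(\frac35)^r\sum_{E_0}h_e^2$ and
$\sum_{E_r}h_e^4=(\frac{99}{625})^r\sum_{E_0}h_e^4\le C(\frac{11}9)^rJ^4$.
\item[(b)] For $1\le k\le r$, at least two of the three currents into each $k$-cell have modulus at most
$(\frac12+3^{-k})J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity is standard. The sums $\sum_{E_0}h_e^4$ and $\sum_{E_1}h_e^4$ are symmetric,
translation invariant quartic forms in $h|_{V_0}$, so they are proportional. For $h|_{V_0}=(1,0,0)$ they
equal $2$ and $198/625$. Iterate, and use $h(v_i)-h(v_j)=(5/3)^r(J_i-J_j)/3$. This proves (a).

By the $\frac15$--$\frac25$ rule, the $i$th subcell has the current $J_i$ and the two new currents
$(J_j-J_i)/3$, $j\ne i$. So a $(k-1)$-cell that misses $V_0$ has currents at most $\frac23J$, and its
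subcells have new currents at most $\frac49J$. The $(k-1)$-cell at $v_i$ has currents $J_i$ and
$-J_i/2\pm t$ with $|t|\le3^{1-k}J$. Its subcells have new currents at most $(\frac12+3^{-k})J$.
\end{proof}

\begin{lemma}\label{second}
Let $\sigma$ be odd and $C^1$ with $\inf\sigma'>0$. Suppose that $I=\sigma(df)$ is a flow on $\Gamma_r$
that is divergence-free off $V_0$. Then $\|I\|_\infty$ is at most the second largest modulus of its three
currents $J_i$.
\end{lemma}

\begin{proof}
We may assume $J_1\ge0\ge J_2,J_3$. By strict convexity, there is a unique flow $\bar I=\sigma(d\bar f)$
that is divergence-free off $V_0$ and has currents $(J_1,-J_1/2,-J_1/2)$. The function $\bar f$ is
invariant under the reflection fixing $v_1$. Thus an edge carrying flow has a distinct mirror image that
crosses the same levels, and \eqref{cut} gives $\|\bar I\|_\infty\le J_1/2$. The flow $I-\bar I$ descends
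$f-\bar f$, so $\|I-\bar I\|_\infty\le|J_2-J_3|/2$. These bounds add up to $\max(|J_2|,|J_3|)$.
\end{proof}

Finally, let $I$ be divergence-free on $\Gamma_n$. Its current into a $k$-cell at a corner equals
$\sum I_eh_e$, summed over the cell, where $h$ is harmonic with corner values $1,0,0$. By
Lemma~\ref{harm}(a),
\begin{equation}\label{cur}
|\text{current of $I$ into a $k$-cell}|\le\sqrt2\,(3/5)^{(n-k)/2}\|I\|_2 .
\end{equation}

\section{Stable equilibria on a block}\label{s3}

Let $\theta$ be a stable equilibrium on $\Gamma_n$. A \emph{block} is a subgraph $F_w(\Gamma_1)$ with
$|w|=n-1$. The blocks partition $E_n$. A block has corners $p_1,p_2,p_3$ and midpoints $m_1,m_2,m_3$, with
$m_i$ opposite to $p_i$. The two edges at $p_i$ form the $i$th \emph{fork}, and the edges between midpoints
are \emph{inner}. For cyclic $(i,j,k)$, define $|\delta_i|\le\pi/2$ and $|a_i|\le\pi$ by the congruences
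\[
\theta(m_j)-\theta(m_k)\equiv2\delta_i,\qquad\theta(p_i)-\theta(m_j)\equiv a_i-\delta_i,\qquad
\theta(p_i)-\theta(m_k)\equiv a_i+\delta_i \pmod{2\pi}.
\]
Put
\[
y_i=\cos a_i\cos\delta_i,\qquad z_i=\sin a_i\cos\delta_i,\qquad
\eta_i=\sqrt{1-z_i^2}=\sqrt{y_i^2+\sin^2\delta_i}.
\]
The cosines on the $i$th fork add up to $2y_i$, and the sines to $2z_i$.

\begin{lemma}\label{local}
For every function $\psi$ on a block $B$,
\begin{equation}\label{S}
\sum_{e\in B}\cos\theta_e\,\psi_e^2+\sum_i\kappa_i\psi(p_i)^2\ge0,\qquad
\kappa_i=\frac{6\eta_i}{3+2\eta_i}\le\frac65 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $p_i$ is also a corner of a block $\tilde B$. The equation at $p_i$ gives $\tilde z=-z_i$ for
the adjacent fork, so $\tilde y\le\eta_i$. Extend $\psi$ to $\tilde B$ by $s\psi(p_i)$ at the two midpoints
next to $p_i$ and by $s\psi(p_i)/2$ at the third. Set $\psi=0$ at all remaining vertices of $\Gamma_n$.
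These extensions are compatible, since two blocks share at most one vertex. The block $\tilde B$ contributes
at most $(2\eta_i(1-s)^2+3s^2)\psi(p_i)^2$ to $Q_\theta(\psi)$. Minimize over $s$.
\end{proof}

We list the values of a test function in the order $(p_1,p_2,p_3;m_1,m_2,m_3)$. When using \eqref{S}, we
bound by $1$ every cosine that is not displayed.

\begin{lemma}\label{rough}
We have $|\theta_e|<2.47$ on every edge, and $\theta_e$ has zero circulation around every triangle.
Moreover,
\begin{equation}\label{ybd}
y_i\ge-\tfrac6{19},\qquad y_i\ge-0.069-\tfrac12|\sin\delta_i| .
\end{equation}
\end{lemma}

\begin{proof}
Let a triangle have phase differences $\vartheta,\vartheta',\vartheta''$ with $|\vartheta|\ge2\pi/3$. Note that
$\cos\vartheta'+\cos\vartheta''\le2\cos(\vartheta/2)\le1$. We claim that
\begin{equation}\label{edge}
4\cos\vartheta+\cos\vartheta'+\cos\vartheta''\ge-2.432 .
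\end{equation}
For the edge $p_1m_3$, test with $(1,-\frac25,0;-\frac25,0,-1)$. For the edge $m_2m_3$, test with
$(0,-\frac3{10},\frac3{10};0,1,-1)$. In the second case, the other triangle on this edge adds at most $1$ and
the remaining terms add at most $1.376$. This proves \eqref{edge}.

With $s=\cos(\vartheta/2)$, we get $8s^2+2s\ge1.568$. Hence $s>1/3$ and $|\vartheta|<2.47$. In a triangle with
nonzero circulation, some $|\vartheta|$ is at least $2\pi/3$ and the three cosines add up to at most $-1$. The
left side of \eqref{edge} is then at most $-2.5$, which is impossible.

The test function $(t,\frac59s,\frac59s;\frac79s,s,s)$ gives $2y_1(t-s)^2+\frac43s^2+\kappa_1t^2\ge0$ for all
$s,t$. If $y_1<0$, this means that $1/|y_1|\ge\frac{13}6+1/\eta_1$. In particular, $|y_1|\le\frac6{19}$. With
$x=|\sin\delta_1|/|y_1|$, it also gives
\[
|y_1|-\tfrac12|\sin\delta_1|\le\max_{0\le x\le2}\tfrac6{13}\big(1-(1+x^2)^{-1/2}\big)\big(1-\tfrac x2\big)<0.069 .
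\qedhere
\]
\end{proof}

Thus $\theta$ lifts to $\R$ on each block, and the congruences above become equalities. In particular,
$\sum\delta_i=0$, $|a_i|+|\delta_i|<2.47$ and $|\delta_i|<1.235$.

\begin{lemma}\label{inner}
We have $|\delta_i|<0.276$ and $|a_i|\le\pi/2+0.07+0.53|\delta_i|$.
\end{lemma}

\begin{proof}
Put $G_i=\sin2\delta_i+\cos a_i\sin\delta_i$. The equations at the midpoints are equivalent to $z_i=G_j-G_k$.
We first show that $G_i$ has the sign of $\delta_i$ and that
\[
|G_i|\ge g(|\delta_i|),\qquad g(\delta)=\min(1.5\delta,\,0.54).
\]
For $0\le\delta_i\le0.9$, we have $G_i\ge\sin2\delta_i-\frac6{19}\tan\delta_i$. This function is concave, vanishes
at $0$, and exceeds $0.54$ at $0.36$ and at $0.9$. For $\delta_i\ge0.9$, we have $\cos a_i\ge0$, so
$G_i\ge\sin2.47>0.54$.

We may assume that $\delta=\delta_3\ge0\ge\delta_1,\delta_2$. Then $|z_1|=G_3+|G_2|$, $|z_2|=G_3+|G_1|$ and
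$\sum|z_i|=2\max|z_i|\le2$. As $g$ is subadditive,
\begin{equation}\label{G}
2G_3+|z_3|+g(\delta)\le2 .
\end{equation}
Suppose that $\delta\ge0.276$. If $\delta\le0.9$, then
$y_3^2\ge\cos^2\delta-(2-3g(\delta))^2>0.24>(\frac6{19})^2$, so $y_3>0$ by \eqref{ybd}. Hence $\cos a_3\ge0$ in
every case, and $\cos a_3+|\sin a_3|\ge1$. The left side of \eqref{G} is therefore at least
\[
2\sin2\delta+\min(2\sin\delta,\cos\delta)+g(\delta).
\]
This function is concave and exceeds $2$ at $0.276$ and at $1.235$, a contradiction.

By \eqref{ybd}, $|a_i|-\pi/2\le\arcsin(0.069\sec\delta_i+\frac12|\tan\delta_i|)$. The right side is convex in
$|\delta_i|$, and it is below $0.07+0.53|\delta_i|$ at $0$ and at $0.276$.
\end{proof}

We now name the nine phase differences of a block. The same symbols will denote the oriented edges:
\begin{gather*}
U_1=\theta(p_1)-\theta(m_3),\quad U_2=\theta(m_3)-\theta(p_2),\quad
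W_1=\theta(p_1)-\theta(m_2),\quad W_2=\theta(m_1)-\theta(p_2),\\
\alpha_1=\theta(m_2)-\theta(m_3),\quad\alpha_2=\theta(m_3)-\theta(m_1),\quad\alpha_3=\theta(m_2)-\theta(m_1),\\
\beta_1=\theta(m_2)-\theta(p_3),\quad\beta_2=\theta(p_3)-\theta(m_1).
\end{gather*}
For $i=1,2$ we have $\alpha_i=2\delta_i$ and $W_i=U_i-\alpha_i$. Also
$\alpha_3=\alpha_1+\alpha_2=\beta_1+\beta_2=-2\delta_3$ and $\beta_2-\beta_1=2a_3$. Put
$\epsilon_i=U_i-\pi/2$. The equations at the midpoints read
\begin{equation}\label{K}
\sin U_1+\sin\alpha_1=\sin U_2+\sin\alpha_2,\qquad
\sin W_i=\sin\alpha_i+\sin\alpha_3+\sin\beta_i\quad(i=1,2).
\end{equation}
Adding the last two gives
\begin{equation}\label{sumW}
\sin W_1+\sin W_2=2\sin\tfrac{\alpha_3}2\,\big(\cos\tfrac{\alpha_1-\alpha_2}2+\cos a_3+2\cos\tfrac{\alpha_3}2\big).
\end{equation}
The bracket lies in $(0,4]$. So $4\alpha_3\ge\sin W_1+\sin W_2$ whenever this sum is positive.

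\begin{lemma}\label{fork}
For $i=1,2$ we have $\alpha_i\le0.276+0.264\,\epsilon_i^2$. Every edge satisfies $|\theta_e|<\pi/2+0.3$, and
every fork satisfies $|a_i|<\pi/2+0.15$. If the $i$th fork has an edge with $|\theta_e|\ge\pi/2-0.3$, then
$|\delta_i|<0.15$.
\end{lemma}

\begin{proof}
If $\alpha_1>0.276$, then $\alpha_2<0.552-\alpha_1$, and \eqref{K} gives
\[
2\cos(0.276)\sin(\alpha_1-0.276)\le\sin\alpha_1-\sin\alpha_2\le1-\sin U_1\le\epsilon_1^2/2 .
\]
This yields the first claim for $i=1$, and the case $i=2$ is symmetric. Given a fork, relabel and change the sign
of $\theta$ so that $U_1=|a_1|+|\delta_1|$ and $\alpha_1=2|\delta_1|$. By Lemma~\ref{inner},
\[
\epsilon_1\le0.07+0.765\,\alpha_1\le0.2812+0.202\,\epsilon_1^2 .
\]
Since $\epsilon_1<0.9$, this forces $\epsilon_1<0.3$. If also $\epsilon_1\ge-0.3$, then $\alpha_1<0.3$, and
Lemma~\ref{inner} gives $|a_1|<\pi/2+0.15$. Otherwise $|a_1|<\pi/2$.
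\end{proof}

Theorem~\ref{t1}(i) is now proved. For uniqueness we need more information when both $U_i$ are near $\pi/2$.
We say that $\theta$ has \emph{type I} on a labeled block if $\epsilon_1,\epsilon_2\ge-0.45$, and \emph{type II}
if $\epsilon_1+\epsilon_2\ge0.2$. Type II implies type I.

\begin{lemma}\label{tip}
For $i=1,2$, the following bounds hold:
\[
\begin{array}{c|cccc}
\text{type}&\alpha_i&\alpha_3&|\beta_i|&W_i-\pi/2\\\hline
\mathrm I&(0,\,0.33]&[0.355,\,0.552]&\le0.48&[-0.78,\,0.041]\\
\mathrm{II}&(0,\,0.281]&[0.46,\,0.515]&\le0.322&[-0.4,\,0.022]
\end{array}
\]
In type II we also have $\epsilon_i\le0.285$ and $\epsilon_1+\epsilon_2<0.4$.
\end{lemma}

\begin{proof}
We use three consequences of \eqref{K} and Lemma~\ref{inner}:
\begin{gather*}
|\sin\alpha_1-\sin\alpha_2|=|\sin U_1-\sin U_2|,\qquad
2\cos\delta_3\,|\sin a_3|\le|\sin U_1-\sin U_2|+|\sin W_1-\sin W_2|,\\
W_i-\pi/2\le0.07-0.235\,\alpha_i\quad\text{if }\alpha_i\ge0 .
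\end{gather*}

In type I, Lemma~\ref{fork} gives $\alpha_i\le0.33$, so $W_i\ge\pi/2-0.78$. By \eqref{sumW}, $\alpha_3\ge0.355$, and
hence $\alpha_i>0$. Then $|\alpha_1-\alpha_2|<0.106$, so $\alpha_i>0.124$ and $W_i-\pi/2<0.041$. Next,
$2\cos\delta_3|\sin a_3|<0.389$. As $|a_3|<\pi/2+0.15$, we get $|a_3|<0.204$ and $|\beta_i|<0.48$.

In type II, $-0.1<\epsilon_i<0.3$. The same steps give, in order,
\begin{gather*}
\alpha_i<0.3,\qquad W_i\ge\pi/2-0.4,\qquad\alpha_3\ge0.46,\qquad|\alpha_1-\alpha_2|<0.047,\\
\alpha_i>0.206,\qquad W_i-\pi/2<0.022,\qquad|a_3|<0.0645 .
\end{gather*}
Now \eqref{sumW} yields $1.997\sin(\alpha_3/2)+\sin\alpha_3\le1$, so $\alpha_3<0.515$. Hence $\alpha_i<0.281$ and
$|\beta_i|<0.322$. By Lemma~\ref{inner}, $t_i=|a_i|-\pi/2\le0.1445$, and so $\epsilon_i=t_i+\delta_i\le0.285$.

Suppose that $\epsilon_1+\epsilon_2\ge0.4$. Then $t_1+t_2\ge0.1425$, so $|t_i|\le0.1445$. Since
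$\eta_i^2\le t_i^2+\delta_i^2$, we get $\kappa_1,\kappa_2<0.356$. Moreover, $\sum\cos U_i<-0.394$ and
$\sum\cos W_i\le\sum\cos U_i+0.515$. Testing \eqref{S} with $(1,1,-\frac58;-1,-1,-\frac32)$ gives
\[
0\le\tfrac{25}4\sum\cos U_i+4\sum\cos W_i+\tfrac54+\kappa_1+\kappa_2
<-10.25\cdot0.394+2.06+1.25+0.712<0 .
\]
This contradiction completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{t1}}\label{s4}

It remains to prove (ii). Let $\theta,\theta'$ be stable equilibria of the same degree. Then
$\theta'_e-\theta_e=2\phi_e$ for a real function $\phi$, and we must show that $\phi$ is constant.

\subsection{Reduction to a block}

For each oriented edge, put
\begin{gather*}
\mu_e=\tfrac12(\theta_e+\theta_e'),\qquad c_e=\cos\mu_e,\qquad
j_e=\tfrac12(\sin\theta'_e-\sin\theta_e)=c_e\sin\phi_e,\\
q_e=\phi_e\sin\phi_e,\qquad f_e=q_e\sin\mu_e,\qquad h_e=q_e-\phi_e^2\cos\phi_e,\\
R_e(s)=c_eh_e+2f_es-c_e\cos\phi_e\,s^2 .
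\end{gather*}
By Lemma~\ref{fork}, $|\mu_e|+|\phi_e|<\pi/2+0.3$. In this range, $q_e^2/3\le h_e\le\phi_e^4/3$. The flow $j$ is
divergence-free, so $\sum c_eq_e=\langle j,d\phi\rangle=0$. For any function $\chi$, we therefore have
\[
\sum_eR_e(\chi_e)=-\tfrac12Q_\theta(\phi-\chi)-\tfrac12Q_{\theta'}(\phi+\chi)\le0 .
\]
For a block $B$, let $\F_B$ be the supremum of $\sum_{e\in B}R_e(\chi_e)$ over all $\chi$ vanishing at its corners.
Each midpoint belongs to one block only, so
\begin{equation}\label{sumF}
\sum_B\F_B\le0 .
\end{equation}
Call an edge \emph{steep} if $|\mu_e|>\pi/2$. Inner edges are never steep.

\begin{prop}\label{key}
If $\phi_e\ne0$ on some steep edge of $B$, then $\F_B>0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t1}(ii)]
If $\phi_e=0$ on all steep edges of $B$, then $\chi=0$ gives $\F_B\ge\sum_{e\in B}c_eh_e\ge0$. By
Proposition~\ref{key} and \eqref{sumF}, every block is of this kind and has $\F_B=0$. It follows that
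$\phi_e=0$ unless $|\mu_e|=\pi/2$. It also follows that $\chi=0$ is a maximizer, so $f$ is divergence-free at the
midpoints.

In particular, $\phi$ is constant on the midpoints of a block. The two edges of the $i$th fork, oriented away from
$p_i$, then have the same $\phi_e$. If this value is not zero, they have the same $\mu_e=\pm\pi/2$. Hence they have
the same value $f_i$ of $f$. The conditions $f_i+f_j=0$ for $i\ne j$ force all $f_i=0$. So $\phi$ is constant on
every block.
\end{proof}

\subsection{The block inequality}

We prove Proposition~\ref{key} using two estimates for a single edge. First, minimizing over $q_e$ gives
\begin{equation}\label{abs}
R_e(s)\ge-\lambda(t)s^2\quad\text{if }|\mu_e|\le t<\frac\pi2,\qquad\lambda(t)=\frac3{\cos t}-2\cos t .
\end{equation}
Second, suppose that $\mu_e=\pi/2+\epsilon$ with $\epsilon>0$. Then $|\phi_e|<0.3-\epsilon$, and both $\theta_e$ and
$\theta_e'$ exceed $\pi/2-0.3$. Since $f_e\ge\phi_e^2\cos\phi_e\cos\epsilon\ge\phi_e^2\cos0.3$, we get
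\begin{equation}\label{steep}
f_e\ge0.955\,\phi_e^2,\qquad R_e(s)\ge-\tfrac\epsilon3\phi_e^4+2f_es .
\end{equation}
A bar will denote the mean of a quantity over the two equilibria.

\medskip\noindent{\bf Step 1: reduction to type I.}
We show that either $\F_B>0$, or else, after relabeling and possibly changing the signs of both equilibria,
\begin{equation}\label{red}
\theta\text{ and }\theta'\text{ have type I},\qquad\bar\epsilon_1>0,\qquad\bar\epsilon_2>-1.5\,\bar\epsilon_1 .
\end{equation}

Suppose first that two forks, say $1$ and $2$, contain steep edges. By Lemma~\ref{fork}, both equilibria have
$|\alpha_i|<0.3$ and $|U_i|,|W_i|\ge\pi/2-0.6$ for $i=1,2$. The sign is constant on each fork and is the same in both
equilibria. By the first equation in \eqref{K}, $U_1$ and $U_2$ have the same sign, which we take to be positive. Then
\eqref{sumW} gives $\alpha_3>0.41$, so $\alpha_1,\alpha_2>0$. Thus $U_i>W_i$, both $U_i$ are steep, and \eqref{red} holds.

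Suppose now that only fork $1$ contains steep edges. We may assume that each of them, oriented away from $p_1$, has
$\mu_e=\pi/2+\epsilon$ with an excess $\epsilon=\epsilon(e)>0$. By Lemma~\ref{fork}, $|\bar\alpha_1|<0.3$ and the
excesses add up to at most $0.3$. Put $\chi=-s_e$ at the midpoint where the steep edge $e$ ends, and $\chi=0$ elsewhere.
We have $\lambda(0.552)<1.821$ and $\lambda(0.3)<1.23$. By \eqref{abs} and the Cauchy--Schwarz inequality, the inner
edges contribute at least $-\sum_eA_es_e^2$, where $A_e=1.821+0.369/\epsilon$. Let $e'$ be the other fork edge at the
end of $e$, oriented away from that midpoint. Then
\[
\F_B\ge\sum_{e\text{ steep}}S_e,\qquad S_e=\sup_s\big[R_e(s)+R_{e'}(-s)-A_es^2\big].
\]
In each of the following two cases, $S_e$ is at least a positive multiple of $\phi_e^4$.

(a) Let $|\mu_{e'}|\le\pi/2-1.5\epsilon$, and put $\lambda=\lambda(\pi/2-1.5\epsilon)$. By \eqref{abs} and \eqref{steep},
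$S_e\ge(0.955^2/(A_e+\lambda)-\epsilon/3)\phi_e^4$. Since $\sin1.5\epsilon\ge1.449\epsilon$,
\[
\epsilon(A_e+\lambda)\le2.44+1.821\epsilon-2.89\epsilon^2<2.73<3\cdot0.955^2 .
\]

(b) Let $|\mu_{e'}|>\pi/2-1.5\epsilon$ and $|\phi_{e'}|\ge1.5|\phi_e|$. Then $0\le c_{e'}<0.435$. As $t\sin t$ increases
on $[0,2]$, we have $|f_{e'}|\ge1.95\phi_e^2$, while $f_e\le\phi_e^2$. Hence
$S_e\ge(0.95^2/(A_e+0.435)-\epsilon/3)\phi_e^4$, and $\epsilon(A_e+0.435)<1.05$.

If every steep edge falls under (a) or (b), then $\F_B>0$. Otherwise, label an exceptional edge $U_1$, so that $e'=U_2$.
In both equilibria,
\[
|U_2|>\pi/2-1.5\epsilon-1.5(0.3-\epsilon)=\pi/2-0.45 ,
\]
and $U_2>0$ by \eqref{K}. This gives \eqref{red}.

\medskip
From now on we assume \eqref{red} and distinguish two regimes.
\begin{itemize}
\item \emph{Regime I}: $\bar\epsilon_1+\bar\epsilon_2\le0.3$. Then also $\bar\epsilon_1^++\bar\epsilon_2^+\le0.3$.
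\item \emph{Regime II}: $\bar\epsilon_1+\bar\epsilon_2>0.3$. By Lemma~\ref{tip}, each equilibrium has
$\epsilon_1+\epsilon_2<0.4$. Hence each has $\epsilon_1+\epsilon_2>0.2$ and is of type II. In particular,
$0<\bar\epsilon_i\le0.285$.
\end{itemize}
Let $\nu=0.041$ in regime I and $\nu=0.022$ in regime II. Put
\[
X=\max_i|\phi_{U_i}|,\qquad Y=\min_i|\phi_{U_i}|,\qquad M=(\phi_{W_1}^4+\phi_{W_2}^4)^{1/4},\qquad d_i=\phi_{\alpha_i}.
\]

\medskip\noindent{\bf Step 2: a lower bound for $M$.}
We claim that
\begin{equation}\label{M}
\begin{array}{lll}
|d_3|\le0.28M,\quad&M\ge0.4X+0.59Y\quad&\text{in regime I},\\
|d_3|\le0.1M,&M\ge0.41X+0.52Y&\text{in regime II}.
\end{array}
\end{equation}
By Lemma~\ref{tip} and the mean value theorem, $j_{\alpha_i}=k_id_i$ and $j_{\beta_i}=l_i\phi_{\beta_i}$, where
$k_1,k_2\in[0.946,1]$, $k_3\ge0.851$ and $l_1,l_2\in[0.886,1]$. Put $J=j_{U_2}-j_{U_1}$. Subtract the equations \eqref{K}
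for the two equilibria, and use $d_3=d_1+d_2=\phi_{\beta_1}+\phi_{\beta_2}$. This gives
\begin{gather}
d_1=\frac{k_2d_3+J}{k_1+k_2},\qquad d_2=\frac{k_1d_3-J}{k_1+k_2},\label{d}\\
\Big(\frac{k_1k_2}{k_1+k_2}+\frac{l_1l_2}{l_1+l_2}+k_3\Big)d_3
=\frac{l_2j_{W_1}+l_1j_{W_2}}{l_1+l_2}-\Big(\frac{l_2}{l_1+l_2}-\frac{k_2}{k_1+k_2}\Big)J .\notag
\end{gather}
Therefore $|d_3|\le0.301(|c_{W_1}|+|c_{W_2}|)M+0.026|J|$. The numbers $\pi/2-\bar W_i$ are at least $-\nu$, and their
sum is $\bar\alpha_3-\bar\epsilon_1-\bar\epsilon_2$. This sum is at most $0.702$ in regime I, by \eqref{red}, and at most
$0.215$ in regime II. So $|c_{W_1}|+|c_{W_2}|$ is at most $0.784$ and $0.259$, respectively. Also $|J|\le0.735X$ and
$|J|\le0.4X$, respectively.

In both regimes, then, $|d_3|\le0.24M+0.02X$. Since $\phi_{W_i}=\phi_{U_i}-d_i$, equation \eqref{d} gives
\[
X\le M+(0.24M+0.755X)/1.892 ,
\]
that is, $X\le1.9M$. The bounds for $d_3$ in \eqref{M} follow.

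Next, note that $|\phi_{W_1}|+|\phi_{W_2}|\le1.682M$. If $\phi_{U_1}$ and $\phi_{U_2}$ have the same sign, then
$1.682M\ge X+Y-|d_3|$. So $M\ge0.509(X+Y)$, which implies \eqref{M}. Otherwise, exchanging $\theta$ and $\theta'$ if
necessary, we may assume $\phi_{U_1}\ge0\ge\phi_{U_2}$. Then $J\le\sum\bar\epsilon_i^+|\phi_{U_i}|$. This is at most $0.3X$
in regime I and at most $0.285X+0.115Y$ in regime II. By \eqref{d},
\[
1.682M\ge\phi_{W_1}-\phi_{W_2}\ge X+Y-J^+/0.946-0.028|d_3| ,
\]
and \eqref{M} follows again.

\medskip\noindent{\bf Step 3: the choice of $\chi$.}
Let $\chi(m_2)=-s_1$, $\chi(m_1)=s_2$ and $\chi(m_3)=-\xi$. Apply \eqref{abs} to $\alpha_1,\alpha_2,\beta_1,\beta_2$. On
$\alpha_3$, use $R_{\alpha_3}(s)\ge-1.05\,d_3^2|s|-c_{\alpha_3}s^2$. By Lemma~\ref{tip}, these five edges contribute at least
\[
-1.05\,d_3^2|s_1+s_2|-\lambda\big[(\xi-s_1)^2+(\xi+s_2)^2\big]-\lambda'(s_1^2+s_2^2)-\gamma(s_1+s_2)^2 ,
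\]
where $(\lambda,\lambda',\gamma)$ is $(1.28,1.61,0.94)$ in regime I and $(1.21,1.27,0.9)$ in regime II. Completing the square
in $s_1-s_2$ shows that the quadratic terms are at least
\[
-C(s_1^2+s_2^2)-(2\lambda+\lambda^2/\gamma)\xi^2,\qquad C=\lambda+\lambda'+2\gamma .
\]
Here $C=4.77$ in regime I, $C=4.28$ in regime II, and $2\lambda+\lambda^2/\gamma<4.31$ in both.

Choose $s_i=\phi_{W_i}^2/C$. We claim that, for $e=W_i$,
\begin{equation}\label{W}
R_e(s_i)-Cs_i^2\ge(1/C-0.35\nu)\,\phi_e^4 .
\end{equation}
Put $\zeta=\pi/2-\mu_e\in[-\nu,0.78]$. By Lemma~\ref{tip}, $|\phi_e|\le\min(\zeta+\nu,0.411)$. Write $f_e=(1-D)\phi_e^2$, where
$0\le D\le\zeta^2/2+\phi_e^2/6$. The left side of \eqref{W} equals
\[
c_eh_e+\Big(\frac1C-\frac{2D}C-\frac{c_e\cos\phi_e}{C^2}\Big)\phi_e^4 .
\]
If $\zeta\le0$, then $c_eh_e\ge-\nu\phi_e^4/3$ and $2D/C\le0.013\nu$. If $\zeta>0$, then $c_e\ge0.9\zeta$,
$h_e\ge0.31\phi_e^4$, $1/C^2<0.055$ and $2D/C\le0.22\zeta+0.04\nu$. In both cases \eqref{W} follows.

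Since $s_1+s_2\le\sqrt2M^2/C$, the term containing $d_3$ is at least $-1.485\,d_3^2M^2/C$. On the edges $U_i$, we have
$c_{U_1}<0$ and $c_{U_2}<0.435$. Optimizing over $\xi$ and using \eqref{M} and \eqref{W}, we obtain
\begin{equation}\label{fin}
\F_B\ge gM^4+\frac{(f_{U_1}-f_{U_2})^2}{4.75}-\frac13\sum_i\bar\epsilon_i^+\phi_{U_i}^4 ,
\end{equation}
with $g=0.17$ in regime I and $g=0.22$ in regime II.

\medskip\noindent{\bf Step 4: conclusion.}
If $X=0$, the steep edge with $\phi_e\ne0$ is one of the $W_i$. Then $M>0$, and $\F_B>0$ by \eqref{fin}. So let $X>0$.

Suppose that $X$ is attained on an edge that is not steep. Then we are in regime I, and the last term in \eqref{fin} is at least
$-0.1Y^4$. Since $M>0$ and $M\ge0.99Y$, we get $\F_B>0$.

Otherwise, put $b=Y/X\in[0,1]$. By \eqref{steep}, $|f_{U_1}-f_{U_2}|\ge(0.955-b^2)_+X^2$. By \eqref{M} and \eqref{fin},
$\F_B/X^4$ is at least
\begin{align*}
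&0.17\,(0.4+0.59b)^4+\frac{(0.955-b^2)_+^2}{4.75}-0.1&&\text{in regime I},\\
&0.22\,(0.41+0.52b)^4+\frac{(0.955-b^2)_+^2}{4.75}-0.095-0.039\,b^4&&\text{in regime II}.
\end{align*}
Both of these piecewise quartic polynomials exceed $0.01$ on $[0,1]$. Their minima are $0.018\ldots$, near $b=0.76$, and
$0.011\ldots$, near $b=0.83$. This proves Proposition~\ref{key} and Theorem~\ref{t1}. \qed

\section{The proof of Theorem~\ref{t2}}\label{s5}

Let $n\ge\ell$. Define a flow $\theta^*$ on $\Gamma_n$ as the gradient of a lift of $2\pi u^*$ on each $\ell$-cell. It is
divergence-free and has the circulations prescribed by $\omega$. Its largest current into an $\ell$-cell has modulus $2\tau$.
By \eqref{cut} and Lemma~\ref{harm}(a),
\begin{equation}\label{star}
\|\theta^*\|_\infty\le2\tau,\qquad\|\theta^*\|_4^4\le C\tau^4(11/9)^n .
\end{equation}
In this section, constants depend only on $\ell$ and $\varepsilon$.

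\medskip\noindent{\bf Existence.}
As in \cite{JHSB}, we first replace the sine by a monotone function. Fix $t_0\in(0,\pi/2)$. Let $\sigma=\sin$ on $[-t_0,t_0]$,
and continue $\sigma$ linearly with slope $\cos t_0$. Then $|t-\sigma(t)|\le|t|^3/6$. Minimizing
$\sum_e\int_0^{\theta^*_e+\varphi_e}\sigma$ over $\varphi$ yields a flow $\theta=\theta^*+d\varphi$ such that $I=\sigma(\theta)$ is
divergence-free. We have
\[
\cos t_0\,\|d\varphi\|_2^2\le\langle\sigma(\theta)-\sigma(\theta^*),d\varphi\rangle
=\langle\theta^*-\sigma(\theta^*),d\varphi\rangle ,
\]
and therefore
\begin{equation}\label{phi}
\|d\varphi\|_2\le\frac{\|\theta^*\|_\infty\|\theta^*\|_4^2}{6\cos t_0}.
\end{equation}

Let $\tau\le1-\varepsilon$. Choose $t_0$ with $\sin t_0=1-\varepsilon/2$, and $r\ge1$ with $2\cdot3^{-r}\le\varepsilon/4$. By
\eqref{star} and \eqref{phi}, $\|I-\theta^*\|_2\le C(11/9)^{n/2}$. By \eqref{cur}, the currents of $I$ and $\theta^*$ into the
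$(\ell+r)$-cells differ by at most $C(11/15)^{n/2}$. Apply Lemma~\ref{harm}(b) to $\theta^*$ on each $\ell$-cell, and
Lemma~\ref{second} to $I$ on each $(\ell+r)$-cell. This gives
\[
\|I\|_\infty\le(1+2\cdot3^{-r})\tau+C(11/15)^{n/2}<\sin t_0
\]
for large $n$. Hence $|\theta_e|<t_0$ and $I=\sin\theta$. So $u^*+\varphi/2\pi$ is a stable equilibrium of degree $\omega$. It is
unique up to rotation by Theorem~\ref{t1}.

\medskip\noindent{\bf Nonexistence.}
Let $\theta$ be a stable equilibrium of degree $\omega$, and put $I_e=\sin\theta_e$. By Theorem~\ref{t1}(i),
\[
(\theta_e-I_e)I_e\ge I_e^4/6,\qquad|\theta_e-I_e|\le2|I_e|^3 .
\]
On an $\ell$-cell, the flow $(\theta_e)$ is a gradient. Let $I^0$ be the gradient of a harmonic function on this cell with the same
three currents as $I$. These currents are at most $2$ in modulus. On the cell, $I-I^0$ is orthogonal to all gradients, so
\[
\langle\theta-I,I-I^0\rangle=-\|I-I^0\|_2^2\le0 .
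\]
By H\"older's inequality, $\frac16\|I\|_4^4\le2\|I\|_4^3\|I^0\|_4$. Summing over the cells and using Lemma~\ref{harm}(a), we obtain
$\|I\|_4^4\le C(11/9)^n$ on $\Gamma_n$.

The flow $\theta-\theta^*$ is a gradient on $\Gamma_n$, while $\theta^*-I$ is divergence-free. Hence
\[
\|\theta^*-I\|_2\le\|\theta-I\|_2\le2\|I\|_4^2\le C(11/9)^{n/2}.
\]
Now \eqref{cur} gives $2\tau\le2+C(11/15)^{n/2}$. This proves (ii). \qed

\begin{proof}[Proof of Corollary~\ref{c1}]
A stable equilibrium has $|\omega_w|\le\frac32\,2^{n-|w|}$ for $|w|<n$, and $\omega_w=0$ otherwise. By Theorem~\ref{t1},
\[
\log N_n\le\sum_{k<n}3^k\log(3\cdot2^{n-k}+1)\le C\,3^n .
\]
For the lower bound, fix $k$ for which Theorem~\ref{t2}(i) gives an equilibrium $u$ of degree $(3,0,0,\dots)$ on $\Gamma_k$. By
uniqueness, rotating the gasket through $2\pi/3$ changes $u$ by a constant. So $u$ winds exactly once along each side of $T$, and we
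may normalize it to vanish on $V_0$. On each $(n-k)$-cell of $\Gamma_n$, place a copy of $0$, $u$ or $-u$. This gives $3^{3^{n-k}}$
distinct equilibria that vanish at $v_1$ and have all $|\theta_e|<\pi/2$.
\end{proof}

\section{The proof of Theorem~\ref{t3}}\label{s6}

Let $\omega$ have order at most $\ell$. Constants may now depend on $\omega$. Take $t_0=\pi/3$ in Section~\ref{s5} and normalize
$\varphi(v_1)=0$. By \eqref{star} and \eqref{phi},
\begin{equation}\label{sizes}
\|\theta^*\|_\infty\le C\Big(\frac35\Big)^n,\qquad\|\theta^*\|_4^4\le C\Big(\frac{99}{625}\Big)^n,\qquad
\|d\varphi\|_2\le C\Big(\frac35\Big)^n\Big(\frac{99}{625}\Big)^{n/2}.
\end{equation}
For large $n$ we thus have $|\theta_e|<t_0$, and Theorem~\ref{t1} gives $u^n=u^*+\varphi/2\pi$.

\medskip\noindent{\bf The expansion.}
For $v\in V_n$, let $g=g^{v,n}$ satisfy $\langle dg,df\rangle=f(v)-f(v_1)$ for all $f$. By \eqref{cut}, $|g_e|\le1$. Both
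$\theta^*$ and $\sin\theta$ are divergence-free, so
\[
\varphi(v)=\langle\theta,dg\rangle=\langle\theta-\sin\theta,dg\rangle .
\]
By Taylor's formula, this differs from $\frac16\sum_e(\theta^*_e)^3g_e$ by at most
\[
C\big(\|\theta^*\|_4^2\|d\varphi\|_2+\|d\varphi\|_2^3+\|\theta^*\|_\infty\|\theta^*\|_4^4\big)
\le C\Big(\frac{297}{3125}\Big)^n .
\]
Define
\[
\Psi(v)=\frac1{12\pi}\Big(\frac{125}{33}\Big)^n\sum_{e\in E_n}(\theta_e^*)^3g_e^{v,n},\qquad v\in V_n,\ n\ge\ell .
\]
This does not depend on $n$. Indeed, $g^{v,n+1}$ is $\frac53$ times the harmonic extension of $g^{v,n}$, up to a constant.
Polarizing the quartic identity of Lemma~\ref{harm}(a) on each $n$-cell shows that the sum is multiplied by
$\frac53\cdot\frac{99}{625}=\frac{33}{125}$ when $n$ increases by one. This proves the expansion.

\medskip\noindent{\bf $\Psi$ is bounded.}
Choose an $n$-cell that has $v$ as a corner. This cell, its siblings and the siblings of its ancestors partition $E_n$. They include
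at most three cells of each level. On each of them $g$ is harmonic, with currents at most $2$. By Lemma~\ref{harm}(a),
$\|dg\|_4^4\le C\sum_{k\le n}(11/9)^{n-k}\le C(11/9)^n$. H\"older's inequality and \eqref{sizes} give
\[
\Big|\sum_e(\theta_e^*)^3g_e\Big|\le C\Big(\frac{99}{625}\Big)^{3n/4}\Big(\frac{11}9\Big)^{n/4}=C\Big(\frac{33}{125}\Big)^n .
\]

\medskip\noindent{\bf $\Psi$ is not constant.}
Otherwise $\Psi=\Psi(v_1)=0$. The flows $dg^{v,n}$ span the gradients, so $((\theta_e^*)^3)$ would be divergence-free on
$\Gamma_{\ell+1}$. Since $\omega\ne0$, there is an $\ell$-cell on which a lift $h$ of $u^*$ is not constant. Write its corner values
as $h_1$ and $h_1+s\pm t$. By the $\frac15$--$\frac25$ rule, the four neighbors of the midpoint opposite the first corner differ from
it by $(s\pm5t)/5$ and $(-s\pm t)/5$. The sum of the cubes is $144st^2/125$. It vanishes only if the other two corner values are equal
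or have mean $h_1$. This cannot hold at all three corners when $h$ is not constant, a contradiction.

Finally, $\tilde u^n-u^*$ lifts to the harmonic extension of $\varphi/2\pi$ from $V_n$. By the maximum principle, its largest modulus is
attained on $V_n$. Since $\max_{V_n}|\Psi|\to\sup|\Psi|$, the last assertion of the theorem follows. \qed

\end{document}
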